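\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\title{Orientations, trees, and co-trees,\\
with applications to a conjecture of Gr\"unbaum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"unbaum conjectured in 1970 that every 3-connected planar graph has a
spanning tree of maximum degree at most~3 whose co-tree, in the dual graph,
also has maximum degree at most~3. We prove the conjecture for all
4-connected planar graphs, and hence for their duals.

For arbitrary 3-connected planar graphs we construct a spanning tree of
maximum degree at most~3 whose co-tree has maximum degree at most~4. This
improves the bounds $(4,4)$ of Ortlieb and Schmidt. It is one unit short of
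the full conjecture, which we leave open.

Both constructions start from the orientation without clockwise circuit that
Fusy, Poulalhon and Schaeffer used to encode 3-connected maps by binary trees.
\end{abstract}

\section{Introduction}

The question studied here goes back to a theorem of \citet{Ba}: every
3-connected planar graph $G$ has a spanning tree of maximum degree at most~3.
The edges outside a spanning tree $T$ are dual to the edges of a spanning tree
of the dual graph, called the \emph{co-tree} of $T$. Barnette's theorem also
applies to the dual graph, and \citet{Gr} conjectured that a single choice of
$T$ can serve on both sides.

Say that a spanning tree has \emph{type $(p,q)$} if its maximum degree is at
most $p$ and that of its co-tree is at most $q$. The conjecture asserts that
every 3-connected planar graph has a spanning tree of type $(3,3)$.

\subsection{Trees and co-trees of small degree}

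The first constant bounds are due to \citet{Bi}, who obtained type $(5,5)$
from a canonical ordering. \citet{OS} reached type $(4,4)$ using minimal
Schnyder woods. \citet{Or} then treated 4-connected graphs, for which he
obtained type $(3,4)$. To our knowledge these are the best bounds available.
Our first result settles the 4-connected case.

\begin{theorem}\label{thm:four}
Every 4-connected planar graph has a spanning tree of type $(3,3)$.
\end{theorem}

By duality the conjecture also holds for every planar graph with a 4-connected
dual. Our second result needs no hypothesis beyond that of the conjecture.

\begin{theorem}\label{thm:three}
Every 3-connected planar graph has a spanning tree of type $(3,4)$, and one of
type $(4,3)$.
\end{theorem}

The rhombic dodecahedron is bipartite with classes of sizes 6 and 8, so it has
no Hamiltonian path. Its dual, the cuboctahedron, is 4-connected. Thus the
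co-tree bound in Theorem~\ref{thm:four} and the bound~3 in
Theorem~\ref{thm:three} cannot be lowered. We have not been able to replace
the 4 in Theorem~\ref{thm:three} by~3.

\subsection{Orientations without clockwise circuit}

\citet{FPS} encode a 3-connected map by a binary tree whose nodes are the
inner vertices and the inner faces of the map. They give three outgoing
half-edges to each vertex and each face, which bounds the degrees. They then
select the orientation with no clockwise circuit, and combine this property
with Euler's relation to obtain a tree.

We follow the same plan, with the same orientation. Their tree joins vertices
to faces, whereas we need one tree on the vertices and another on the faces.
The natural first candidate is the set of bi-oriented edges of the associated
Schnyder wood. It contains at most three edges at each vertex and misses at
most three edges of each face, but it may have cycles and may be disconnected.
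This candidate and the use of minimality to repair it are the starting point
of \citet{OS}, building on \citet{Bi}. The new step for
Theorem~\ref{thm:four} is a repair that keeps both degree bounds: edges slide
along faces, and Rado's theorem chooses all their positions at once. For
Theorem~\ref{thm:three} we use explicit local rules. Connectivity is then
ensured by the two extreme upper edges at each vertex, a device taken from the
proof of Barnette's theorem by canonical orderings; see \citet{Bi}.

\subsection{Outline of the paper}

Sections~\ref{sec:def} and~\ref{sec:min} collect the definitions and the
properties of minimal orientations that we need. Section~\ref{sec:four} proves
Theorem~\ref{thm:four} from an auxiliary statement on transversals, which is
established in Section~\ref{sec:rado}. Section~\ref{sec:three} gives the
construction for Theorem~\ref{thm:three}, and Section~\ref{sec:faces} checks
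the bound on its co-tree.

\section{Definitions}\label{sec:def}

\subsection{Planar maps, trees and co-trees}

Throughout, $G$ is a simple 3-connected graph embedded in the plane. Its faces
are bounded by simple cycles. Vertices and edges are \emph{outer} if they lie
on the outer face, and \emph{inner} otherwise. The boundary of an inner face
is always read clockwise, that is, with the face on the right. Edges around a
vertex are also read clockwise. We identify a set of edges with the spanning
subgraph that it defines.

The degree of a face in the co-tree of $T$ is the number of its edges that are
not in $T$. Both constructions end with the following observation.

\begin{lemma}\label{lem:sandwich}
Let $F\subseteq H$ be sets of edges of $G$. Assume that $F$ is a forest
missing at most $q$ edges of each face, and that $H$ is connected with maximum
degree at most~3. Then $G$ has a spanning tree of type $(3,q)$.
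\end{lemma}

\begin{proof}
Extend $F$ to a spanning tree of $H$.
\end{proof}

\subsection{Schnyder woods}

Choose three outer vertices $a_1,a_2,a_3$ in clockwise order, and attach to
each a \emph{stem}, that is, a half-edge pointing into the outer face. Colours
$1,2,3$ are taken modulo~3. A \emph{Schnyder wood} \citep{Sc,DTV,Fe01} makes
each edge either \emph{simply oriented}, with one colour, or
\emph{bi-oriented}, with different colours for its two directions. The
following rules are required.
\begin{itemize}
\item Each vertex $x$ has exactly one outgoing edge $e_i(x)$ of each colour
$i$, where $e_i(a_i)$ is the stem of $a_i$. The edges $e_1(x),e_2(x),e_3(x)$
occur in clockwise order.
\item The simply oriented edges of colour $i$ that enter $x$ lie in the
clockwise sector from $e_{i+1}(x)$ to $e_{i-1}(x)$.
\item No inner face is bounded by a directed cycle of one colour.
\end{itemize}
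The corners at $x$ in the sector from $e_{i+1}(x)$ to $e_{i-1}(x)$ receive the
\emph{label}~$i$.

\begin{theorem}[\citealp{Fe01}]\label{thm:wood}
For every choice of $a_1,a_2,a_3$, the map $G$ has a Schnyder wood. Every
Schnyder wood has the following properties.
\begin{itemize}
\item[\rm(S1)] The edges of colour $i$ form a spanning tree directed toward
$a_i$.
\item[\rm(S2)] After the directions of colours 2 and 3 are reversed, there is
no directed cycle of length at least~3.
\item[\rm(S3)] The labels around an inner face form, in clockwise order,
nonempty intervals of 1's, of 2's and of 3's.
\item[\rm(S4)] The clockwise outer path from $a_i$ to $a_{i+1}$ is
bi-oriented, with colour $i+1$ toward $a_{i+1}$ and colour $i$ toward $a_i$.
\end{itemize}
\end{theorem}

\section{Properties of the minimal orientation}\label{sec:min}

\subsection{Plain and special edges}

An edge of an inner face $f$ is \emph{plain} in $f$ if its two corners in $f$
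have the same label, and \emph{special} in $f$ otherwise. By (S3), each inner
face has exactly three special edges. A bi-oriented edge $xy$ is
\emph{leading at $x$} if it equals $e_i(x)$ and $e_{i+1}(y)$ for some $i$. It
is leading at exactly one of its ends.

\begin{lemma}\label{lem:edges}
Let $u,v$ be consecutive vertices of an inner face $f$, in clockwise order,
and let $i$ be the label of the corner of $f$ at $u$.
\begin{itemize}
\item If $uv$ is plain in $f$, then $uv=e_{i+1}(u)=e_{i-1}(v)$.
\item If $uv$ is special in $f$, then its directions are $e_{i+1}(u)$ alone,
$e_i(v)$ alone, or both of these.
\end{itemize}
In particular, $uv$ is plain in $f$ if and only if it is leading at $u$.
\end{lemma}

\begin{proof}
Let $j\in\{i,i+1\}$ be the label at $v$. Around $u$ the corner of $f$ comes
just after $uv$. So $uv$ is either $e_{i+1}(u)$ or simply oriented toward $u$
with colour $i$. Around $v$ the corner comes just before $uv$. So $uv$ is
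either $e_{j-1}(v)$ or simply oriented toward $v$ with colour $j$. The listed
cases are the compatible combinations.
\end{proof}

A simply oriented edge is therefore special in both of its faces. We call it
\emph{forward} in the face on its right and \emph{backward} in the face on its
left. An inner bi-oriented edge, traversed from the end where it is leading,
is plain in the face on its right and special in the face on its left.

\subsection{The derived map}

The \emph{derived map} is the superimposition of $G$ and its dual, with an
\emph{edge-vertex} $v_e$ where an edge $e$ crosses its dual edge. As in
\citet{FPS}, the dual vertex of the outer face is removed. A Schnyder wood
orients the derived map as follows. A vertex of $G$ points to the
edge-vertices of its outgoing edges. An inner face points to the edge-vertices
of its special edges. All other edges point away from their edge-vertex. The
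result is called an \emph{$\alpha_0$-orientation}.

\begin{theorem}[\citealp{Fe04}]\label{thm:minimal}
For every choice of $a_1,a_2,a_3$, there is a Schnyder wood of $G$ whose
$\alpha_0$-orientation has no clockwise circuit.
\end{theorem}

This wood is called \emph{minimal}, and from now on $G$ is endowed with it.
When the outer face is a triangle, it is the wood computed in linear time by
\citet{FPS}. We use minimality only through the next lemma. The first two
items exclude the facial circuits examined in Section~10 of their paper.

\begin{lemma}\label{lem:minimal}
The minimal Schnyder wood has the following properties.
\begin{itemize}
\item[\rm(M1)] Along an inner face, every forward edge is followed by a
special edge.
\item[\rm(M2)] If $e_i(x)$ is leading at $x$, the next edge around $x$ is
$e_{i+1}(x)$.
\item[\rm(M3)] An inner face has at most two forward edges. If it has two,
one of them immediately follows the other.
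\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a forward edge $e$ of $f$, with head $x$, is followed by a plain
edge $e'$. Then $v_e\to x\to v_{e'}\to f\to v_e$ is a clockwise circuit. This
proves (M1).

If (M2) fails, the next edge around $x$ is simply oriented toward $x$. It is
inner by (S4). In the face between the two edges, it is forward and is
followed by the plain edge $e_i(x)$. This contradicts (M1).

Among any two of the three special edges of a face, one is the next special
edge after the other. So (M1) gives the second assertion of (M3). It also
shows that a face with three forward edges is a triangle directed clockwise,
and such a triangle gives a clockwise circuit of the derived map.
\end{proof}

\subsection{A consequence of Euler's relation}

The following count is of a standard kind for orientations with prescribed
outdegrees; compare \citet{Fe04} and \citet[Section~4]{FPS}.

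\begin{lemma}\label{lem:euler}
Let $D$ be a connected subgraph of $G$ with no outer vertex, all of whose
bounded faces are faces of $G$. Let $o(D)$ count the pairs $(x,e)$ such that
$x$ is a vertex of $D$ and $e\notin D$ is outgoing at $x$. Let $s(D)$ count
the pairs $(e,f)$ such that $e\in D$ is special in $f$ and $f$ is not a
bounded face of $D$. Then
\[
o(D)-s(D)=3 .
\]
\end{lemma}

\begin{proof}
Let $D$ have $n$ vertices, $m$ edges and $p$ bounded faces. An edge of $D$ is
either outgoing at one end and special in two faces, or outgoing at two ends
and special in one face. Hence $3m=(3n-o(D))+(3p+s(D))$. Now use $n-m+p=1$.
\end{proof}

\section{Trees of type $(3,3)$ in 4-connected maps}\label{sec:four}

In this section and the next, $G$ is 4-connected. All degrees are at least~4,
so Euler's relation provides a triangular face. We take it as the outer face.
The outgoing edges of $a_i$ are then its stem and two outer edges. Hence every
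inner edge at $a_i$ is simply oriented toward $a_i$.

\subsection{Runs and their transversals}

\paragraph{Main and spare edges.}
Let $x$ be an inner vertex. At most two edges are leading at $x$, since
otherwise $x$ would have degree~3 by (M2). If there is exactly one, it is the
\emph{main edge} of $x$. If there are two, write them as $e_{i-1}(x)$ and
$e_i(x)$. Then $e_i(x)$ is the main edge and $e_{i-1}(x)$ is the \emph{spare
edge} of $x$.

\paragraph{Runs.}
Each inner vertex $x$ that has a main edge is the \emph{origin} of a sequence
of edges, called its \emph{run}. If $x$ has a spare edge, the run consists of
the main edge alone. Otherwise, start from $x$ along the main edge, and
continue along the face on its right for as long as the edges met are backward
in that face.

Every edge of a run, traversed in this direction, is outgoing at the vertex
where it arrives. Distinct runs share no edge. Indeed, a main edge determines
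its origin. A simply oriented edge of a run determines the face, which is the
one where it is backward, and walking back along this face leads to the main
edge.

A \emph{transversal} is a set consisting of one edge from each run. The next
theorem is proved in Section~\ref{sec:rado}.

\begin{theorem}\label{thm:transversal}
Some transversal is a forest.
\end{theorem}

\subsection{The forest}

Among the transversals that are forests, choose $F$ to minimize the sum of the
positions of its edges in their runs. An edge is \emph{skipped} if it comes
before the edge of $F$ in its run.

\begin{lemma}\label{lem:skipped}
The two ends of a skipped edge are joined by a path in $F$.
\end{lemma}

\begin{proof}
Otherwise the skipped edge could replace the edge of $F$ in its run. This
would give a forest with a smaller sum of positions.
\end{proof}

\begin{lemma}\label{lem:threefaces}
The forest $F$ misses at most three edges of each face.
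\end{lemma}

\begin{proof}
The outer face has only three edges. Let $f$ be an inner face, and let
$e\notin F$ be plain in $f$. By (S4) and Lemma~\ref{lem:edges}, $e$ is inner,
so it is leading at an inner vertex $x$. We claim that the edge of $F$ in the
run of $x$ is a special edge of $f$.

If $e$ is the main edge of $x$, that edge is backward in $f$, hence special.
If $e$ is the spare edge, that edge is the main edge. By (M2) it follows $e$
around $x$, so it has $f$ on its left and is special in $f$.

Distinct plain edges of $f$ are leading at distinct vertices, and runs are
disjoint. Thus the special edges of $f$ in $F$ are at least as many as its
plain edges outside $F$. Since $f$ has three special edges, the lemma follows.
\end{proof}

\subsection{The connected subgraph}

Call a simply oriented edge \emph{free} if it is neither in $F$ nor skipped.
Let $f_0$ be the inner face containing $a_1a_2$, and let $e_0$ be the edge
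that precedes $a_1a_2$ on $f_0$. The special edges of $f_0$ are the forward
edge $e_0$, the edge $a_1a_2$, and a backward edge entering $a_2$. The edge
$e_0$ is in no run, because its predecessor in a run would be an inner edge
outgoing at $a_1$. So $e_0$ is free.

Let $H$ consist of the following edges:
\begin{itemize}
\item the edges of $F$, and all bi-oriented edges that are not skipped;
\item for each inner face with two free forward edges, the first of the two
(they are consecutive by (M3));
\item the edge $e_0$.
\end{itemize}
Let $W$ be the set of free edges outside $H$. Every edge of $G$ is in $H$, in
$W$, or skipped, and these cases are exclusive. By construction, each inner
face has at most one forward edge in $W$.

\begin{lemma}\label{lem:deg}
The subgraph $H$ has maximum degree at most~3.
\end{lemma}

\begin{proof}
We map the edges of $H$ at a vertex $x$ to $\{e_1(x),e_2(x),e_3(x)\}$. An edge
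outgoing at $x$ is mapped to itself. A simply oriented edge of $F$ entering
$x$ is mapped to its predecessor in its run, which is skipped. The first of
two free forward edges, when it enters $x$, is mapped to the second, which is
in $W$. Finally, at $a_1$ the edge $e_0$ is mapped to the stem. Each of these
four rules is injective, and their images are disjoint.
\end{proof}

\begin{lemma}\label{lem:conn}
The subgraph $H$ is connected.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:skipped}, all edges between different
components of $H$ are in $W$. So $W$ contains a minimal edge cut of $G$, say
with $\ell$ edges. Its two sides $A$ and $B$ induce connected subgraphs. Its
dual is a cycle through $\ell$ inner faces, each containing exactly two cut
edges.

Each cut edge is forward in one of these faces, and no face has two forward
edges in $W$. Hence each of the $\ell$ faces has one forward and one backward
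cut edge. The boundary of such a face crosses the cut once in each direction,
so its two cut edges point to the same side. It follows that all cut edges
point to the same side, say $B$. No directed path leaves $B$, so $B$ contains
$a_1,a_2,a_3$ by (S1).

As $B$ is connected, Lemma~\ref{lem:euler} applies to the subgraph $D$ induced
by $A$. We have $o(D)=\ell$, hence $s(D)=\ell-3$. Thus all but three of the
$\ell$ faces have their third special edge in $D$. In such a face, consider
the edge that follows the forward cut edge. It is special by (M1) and has an
end in $B$, so it is the other cut edge. The two cut edges therefore have the
same head.

Going around the dual cycle, the head changes at most three times. So the cut
edges have at most three heads, and these separate $A$ from the other vertices
of $B$. By 4-connectivity there are no such other vertices, and
$B=\{a_1,a_2,a_3\}$. Then $e_0$ is a cut edge, which is impossible since
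$e_0\in H$.
\end{proof}

Lemmas~\ref{lem:threefaces}, \ref{lem:deg} and~\ref{lem:conn} allow us to
apply Lemma~\ref{lem:sandwich} with $q=3$. This proves Theorem~\ref{thm:four},
subject to Theorem~\ref{thm:transversal}.

\section{Proof of Theorem~\ref{thm:transversal}}\label{sec:rado}

\subsection{Reduction to closed sets}

We apply the following theorem to the graphic matroid of $G$.

\begin{theorem}[\citealp{Ra}]
A finite family of subsets of a matroid has an independent system of distinct
representatives if and only if, for every $k$, the union of any $k$ of the
subsets has rank at least~$k$.
\end{theorem}

Call a nonempty set $S$ of inner vertices \emph{closed} if each vertex of $S$
is the origin of a run whose vertices all lie in $S$. Suppose that some $k$
runs have a union of rank less than $k$. Each run is connected. Hence some
component of the union, with vertex set $S$, contains more than $|S|-1$ of
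these runs. Their origins are distinct vertices of $S$, so $S$ is closed.

It remains to show that there is no closed set. We assume that $S$ is one, and
derive a contradiction by removing triangles one at a time.

\subsection{The removal process}

At each stage some edges are \emph{arrows} and some are \emph{spent}. An arrow
is an edge of a run with origin in $S$, traversed in the direction of that
run. Initially the arrows are the main edges of the vertices of $S$, and no
edge is spent. We maintain two invariants.

First, the spent edges of a run form an initial segment. The run contains at
most one arrow, which is then its first unspent edge.

Second, each vertex $x$ of $S$ is in one of three states.
\begin{itemize}
\item \emph{Fresh}: exactly one arrow starts at $x$, and it is the main edge
of $x$.
\item \emph{Turned}: the three outgoing edges of $x$ are consecutive around
$x$, and the first two are spent. Exactly one arrow starts at $x$. It is the
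simply oriented edge that immediately precedes these three.
\item \emph{Exhausted}: all edges of $G$ at $x$ are spent.
\end{itemize}
Every arrow ends in $S$, at a vertex that is not exhausted. So the arrows
contain a directed simple cycle as long as some vertex of $S$ is not
exhausted.

\begin{lemma}\label{lem:triangle}
Every directed simple cycle $C$ of arrows is a triangle that bounds an inner
face on its left.
\end{lemma}

\begin{proof}
At a vertex of $C$, the edges on the right of $C$ are those met when turning
clockwise from the departing arrow to the arriving arrow. Recall that the
arriving arrow is an outgoing edge of this vertex. There are three kinds of
vertices on $C$.
\begin{enumerate}
\item The vertex $x$ is fresh, with main edge $e_i(x)$, and $C$ arrives along
$e_{i+1}(x)$. By (M2) there is no edge at $x$ on the right. The third outgoing
edge is on the left.
\item The vertex $x$ is fresh, with main edge $e_i(x)$, and $C$ arrives along
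$e_{i-1}(x)$. The third outgoing edge is on the right.
\item The vertex $x$ is turned. Then $C$ arrives along its last outgoing edge,
because the other two are spent. These two are on the right.
\end{enumerate}
Let $n_1,n_2,n_3$ count the vertices of each kind. Every edge of $C$ is
special in the face on its left. It is special in the face on its right
exactly when it starts at a turned vertex.

Let $D$ consist of $C$ and everything inside it. If the inside were on the
right, Lemma~\ref{lem:euler} would give $n_1-(n_1+n_2+n_3)=3$, which is
absurd. So the inside is on the left, and the lemma gives
\[
(n_2+2n_3)-n_3=3 .
\]
Thus exactly three vertices are of the second or third kind. All other
vertices of $D$ have all their neighbours in $D$, and $a_1$ is not in $D$. By
4-connectivity, $D$ has only these three vertices.
\end{proof}

\paragraph{One step of the process.}
Take such a triangle $C$ and declare its three edges spent. We update each of
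its vertices $x$.

Suppose that $x$ is fresh, with main edge $e_i(x)$. By the proof above, the
arriving arrow is $e=e_{i-1}(x)$. The edges $e_{i-1}(x)$ and $e_i(x)$ are
consecutive around $x$ because $C$ bounds a face. The edges $e_i(x)$ and
$e_{i+1}(x)$ are consecutive by (M2). Since $x$ has degree at least~4, the
edge $e'$ that precedes $e$ around $x$ is simply oriented toward $x$. On the
face to the right of the arrow $e$, the edge $e'$ follows $e$ and is backward.

We claim that $e'$ is the successor of $e$ in its run. This could fail only if
$e$ were the main edge of a vertex with a spare edge. By (M2), that spare edge
would be plain in the face on the left of $e$. But this face is a triangle,
and has no plain edge. This proves the claim. We make $e'$ the new arrow
starting at $x$, and $x$ becomes turned.

Suppose that $x$ is turned. Around $x$ we meet the departing arrow and then
the three outgoing edges, the last of which is the arriving arrow. Since $C$
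bounds a face, the next edge is again the departing arrow. So $x$ has exactly
four edges. They are now all spent, and $x$ becomes exhausted.

Both invariants are preserved.

\paragraph{Conclusion.}
Each step spends three new edges, so the process stops. At that point all
vertices of $S$ are exhausted. Spent edges have both ends in $S$, so no edge
of $G$ leaves $S$. This is impossible, since $G$ is connected and
$a_1\notin S$. Theorem~\ref{thm:transversal} follows, and with it
Theorem~\ref{thm:four}. \qed

\paragraph{Remark.}
The forest $F$ is a minimum-weight common independent set, of prescribed size,
of a graphic matroid and a partition matroid. The tree of
Theorem~\ref{thm:four} can therefore be computed in polynomial time.

\section{Trees of type $(3,4)$ in 3-connected maps}\label{sec:three}

We return to an arbitrary 3-connected map $G$, with any outer face. Separating
triples of vertices invalidate the proofs of Lemmas~\ref{lem:conn}
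and~\ref{lem:triangle}, so we need a different pair $F\subseteq H$. We now
single out colour~1, which we picture as pointing upward.

\subsection{Rows}

A bi-oriented edge with colours $i$ and $j$ is called an \emph{$ij$-edge}. The
23-edges form disjoint paths, called \emph{rows}; a vertex on no 23-edge is a
row by itself. We list a row as $z_1,\dots,z_k$ in the direction of colour~2.
Its \emph{left leg} is $e_3(z_1)$ and its \emph{right leg} is $e_2(z_k)$. By
(S4), the outer path between $a_3$ and $a_2$ that avoids $a_1$ is a row. We
call it the \emph{base}. Its legs are stems.

An edge that is not a 23-edge has a single direction in the orientation of
(S2). We say that it goes from its \emph{lower} end to its \emph{upper} end,
and that it \emph{descends} from the row of its upper end. By (M2), the edges
descending from a row other than the base are its two legs and the simply
oriented edges of colour~1 that enter $z_k$. By (S2), the rows can be listed
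so that every descending edge leads to an earlier row.

The edges with lower end $x$ are those strictly between $e_3(x)$ and $e_2(x)$
in clockwise order. They are, in this order, the simply oriented edges of
colour~2 entering $x$, the edge $e_1(x)$, and the simply oriented edges of
colour~3 entering $x$. We write $\lambda(x)$ for the first of them and
$\rho(x)$ for the last. For $x=a_1$ both are the stem. Property (M2) gives
\begin{equation}\label{eq:M}
\begin{aligned}
e_3(x)\text{ is a 31-edge}&\ \Longrightarrow\ \lambda(x)=e_1(x),\\
e_1(x)\text{ is a 21-edge}&\ \Longrightarrow\ \rho(x)=e_1(x).
\end{aligned}
\end{equation}

\paragraph{The boundary of a face.}
We write the vertices of an inner face in clockwise order as
\begin{equation}\label{eq:face}
t_1,\dots,t_a,\quad r_1,\dots,r_b,\quad l_1,\dots,l_c
\qquad(a,b,c\ge1),
\end{equation}
where the three groups carry the labels 1, 2 and 3. Lemma~\ref{lem:edges}
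describes all its edges.
\begin{itemize}
\item The edges $t_jt_{j+1}$ are 23-edges, listed in the order of their row.
\item The edges $r_jr_{j+1}$ are 31-edges with lower end $r_{j+1}$.
\item The edges $l_jl_{j+1}$ are 21-edges with lower end $l_j$.
\item The special edges $t_ar_1$ and $l_ct_1$ descend from the row of $t_1$.
\item The special edge $r_bl_1$, called the \emph{bottom edge}, is $e_3(r_b)$,
or $e_2(l_1)$, or both.
\end{itemize}

\subsection{The forest}

Let $x$ be a vertex such that $e_1(x)$ is a 31-edge. We call $x$ \emph{loose}
if one of the following holds, and \emph{anchored} otherwise:
\begin{itemize}
\item[(L1)] $x$ is not first in its row;
\item[(L2)] $\lambda(x)\ne e_1(x)$;
\item[(L3)] $x$ is first in a row with at least two vertices, and $e_3(x)$ is
a simply oriented edge whose head is not loose.
\end{itemize}
All other vertices are neither loose nor anchored. The recursion in (L3) is
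well founded by (S1).

A row $z_1,\dots,z_k$ with $k\ge2$ is \emph{cut} if $z_1$ is anchored, or if
its left leg is $e_1(y)$ for an anchored vertex $y$. Its \emph{cut edge} is
then $z_1z_2$. A row whose first vertex is loose is not cut: its left leg is
not a 31-edge, by \eqref{eq:M} in case (L2) and by definition in case (L3).

Let $F$ be the union of the following four sets.
\begin{itemize}
\item $F_1$ consists of all 23-edges except the cut edges.
\item $F_2$ consists of the edges $e_1(x)$ with $x$ anchored.
\item $F_3$ consists of the edges $\rho(x)$ such that $x$ is loose, $x$ is
last in its row, and $\rho(x)$ is the left leg of a cut row.
\item $F_4$ consists of the 21-edges, with two exceptions. A 21-edge with
lower end $x$ and upper end $y$ is left out if
\begin{itemize}
\item[(a)] $e_2(x)\in F_1$; or
\item[(b)] $e_3(y)\in F_2$ and $\rho(y)\ne e_1(y)$, and the edge is plain in
an inner face that has $b=1$ in the notation~\eqref{eq:face}.
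\end{itemize}
\end{itemize}
The edges of $F_2\cup F_3$ are left legs, and those of $F_4$ are right legs.
If a row with at least two vertices has its left leg in $F$, then it is cut.
If a one-vertex row has its left leg in $F$, then this leg is in $F_2$.

\begin{lemma}\label{lem:forest}
The set $F$ is a forest.
\end{lemma}

\begin{proof}
Direct the edges of $F_1$ from $z_j$ to $z_{j+1}$, and the other edges of $F$
upward. We claim that at most one edge leaves each vertex $x$.

Suppose that an edge of $F_1$ leaves $x$. Then $x$ is not last in its row. It
is not anchored, since otherwise this edge would be cut. Exception (a)
excludes an edge of $F_4$. So no other edge leaves $x$. Moreover, edges of
$F_2$, $F_3$ and $F_4$ leave $x$ only if, respectively, $x$ is anchored, $x$
is loose, and $e_1(x)$ is a 21-edge. These conditions are exclusive, which
proves the claim.

A cycle in $F$ would therefore be directed, contrary to (S2).
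\end{proof}

The next theorem is proved in Section~\ref{sec:faces}.

\begin{theorem}\label{thm:faces}
The forest $F$ misses at most four edges of each face.
\end{theorem}

\subsection{The connected subgraph}

We treat the rows in the order fixed above, so that lower rows come first. For
each row $z_1,\dots,z_k$ we put some of its edges and some of its descending
edges in $H$. We also declare some edges with lower end in the row to be
\emph{open}, meaning that later rows may use them.

\begin{itemize}
\item \textbf{Case 1:} both legs are in $F$ and $k=1$. Put both legs in $H$.
Open $\lambda(z_1)$.
\item \textbf{Case 2:} both legs are in $F$ and $k\ge2$. Put in $H$ both legs
and all edges of the row except the cut edge. Open $\lambda(z_1)$ and all the
$\rho(z_j)$.
\item \textbf{Case 3:} at most one leg is in $F$. Put all edges of the row in
$H$. Unless the row is the base, also put one descending edge in $H$: the leg
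in $F$ if there is one, and otherwise any open descending edge. If this edge
is attached to $z_k$, or if the row is the base, open $\lambda(z_1)$ and all
the $\rho(z_j)$. Otherwise it is attached to $z_1$, and we open $\rho(z_k)$
and all the $\lambda(z_j)$.
\end{itemize}

Every treated row has the following properties.
\begin{itemize}
\item[(O1)] The edge $\lambda(z_1)$ is open.
\item[(O2)] The edge $\rho(z_k)$ is open, unless the row is in Case~1 and
$\rho(z_k)\ne e_1(z_k)$.
\item[(O3)] For $j<k$, at least one of $\rho(z_j)$ and $\lambda(z_{j+1})$ is
open.
\end{itemize}
For (O2), note that in Case~1 the left leg is in $F_2$, so that
$\lambda(z_1)=e_1(z_1)$ by~\eqref{eq:M}. The next lemma shows that Case~3 can
always be carried out.

\begin{lemma}\label{lem:open}
When a row other than the base is treated, at least one of its descending
edges is open. Moreover, each of its legs that is in $F$ is open.
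\end{lemma}

\begin{proof}
Take a corner of label~1 at a vertex of the row. By (S4) it lies in an inner
face $f$, which we write as in~\eqref{eq:face}. We show that $t_ar_1$ or
$l_ct_1$ is open.

Suppose first that $b\ge2$, or that the bottom edge is simply oriented with
colour~3. Then the edge following $t_ar_1$ on $f$ is $e_3(r_1)$ and is not a
23-edge. So $r_1$ is first in its row, and $t_ar_1=\lambda(r_1)$ is open by
(O1).

Otherwise $b=1$ and the bottom edge is $e_2(l_1)$. The edge preceding $l_ct_1$
on $f$ is then $e_2(l_c)$, so $l_ct_1=\rho(l_c)$. If $e_2(l_c)$ is a 23-edge,
it is the bottom edge. In that case $t_ar_1=\lambda(r_1)$ and (O3) applies. If
it is not a 23-edge, then $l_c$ is last in its row. The exception in (O2)
would require $e_3(l_c)\in F_2$, $\rho(l_c)\ne e_1(l_c)$ and
$e_2(l_c)\in F_4$. The edge $e_2(l_c)$ would then be plain in $f$, and $b=1$,
so rule (b) would have left it out of $F_4$. Hence $\rho(l_c)$ is open.

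Now let $e\in F$ be a leg, with lower end $x$.
\begin{itemize}
\item If $e\in F_2$, then $x$ is first in its row and $e=\lambda(x)$. So (O1)
applies.
\item If $e\in F_3$, then $x$ is loose and last in its row, and $e=\rho(x)$.
The vertex of a row in Case~1 satisfies none of (L1)--(L3). So (O2) applies.
\item If $e\in F_4$, then $e=e_1(x)=\rho(x)$ by \eqref{eq:M}. If $x$ is last
in its row, (O2) applies. Otherwise $e_2(x)$ is a cut edge, by rule (a). Since
$x$ is not anchored, $e_3(x)$ is in $F_2$. Then $e=\lambda(x)$ by
\eqref{eq:M}, and (O1) applies. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:H}
The subgraph $H$ contains $F$, is connected, and has maximum degree at most~3.
\end{lemma}

\begin{proof}
In each case $H$ receives all the row edges and legs that are in $F$. The base
is connected in $H$. Every other vertex is joined in $H$ to an earlier row; in
Case~2 each of the two pieces of the row has its own leg. So $H$ is connected.

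By Lemma~\ref{lem:open}, every edge of $H$ with lower end $x$ is open. It is
therefore enough to count, at each vertex, the edges put in $H$ by its own row
and the edges opened there. In Case~1 these are two legs and one open edge. In
Cases~2 and~3, two edges are opened only at one end of the row, and the row
puts a single edge of $H$ at that end. Every other vertex of the row has one
open edge and receives at most two edges from the row.
\end{proof}

Lemmas~\ref{lem:forest} and~\ref{lem:H} and Theorem~\ref{thm:faces} allow us
to apply Lemma~\ref{lem:sandwich} with $q=4$. This gives a spanning tree of
type $(3,4)$. The dual of $G$ is also simple and 3-connected, and the co-tree
of a tree of type $(3,4)$ in the dual has type $(4,3)$ in $G$. This proves
Theorem~\ref{thm:three}, subject to Theorem~\ref{thm:faces}. Once the minimal
Schnyder wood is known, the construction takes linear time.

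\section{Proof of Theorem~\ref{thm:faces}}\label{sec:faces}

\subsection{The outer face}

Consider the three outer paths of (S4). A vertex $x\ne a_1$ on the path from
$a_3$ to $a_1$ has $\lambda(x)=e_1(x)$, and $e_3(x)$ is a 31-edge or a stem.
So $x$ is anchored, and this path is contained in $F_2$. A vertex $x$ on the
path from $a_1$ to $a_2$ has $\rho(x)=e_1(x)$, and $e_2(x)$ is a 21-edge or a
stem. So neither (a) nor (b) applies, and this path is contained in $F_4$. The
only outer edge missing from $F$ is the cut edge of the base.

\subsection{The missing plain edges of an inner face}

Let $f$ be an inner face, written as in~\eqref{eq:face}.

\begin{lemma}\label{lem:missing}
Each plain edge of $f$ outside $F$ is of one of the following four kinds.
\begin{itemize}
\item[\rm(i)] The edge $t_1t_2$, which is a cut edge.
\item[\rm(ii)] The edge $r_{b-1}r_b$, where $b\ge2$ and $r_b$ is loose.
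\item[\rm(iii)] The edge $l_{c-1}l_c$, where $c\ge2$ and $b=1$.
\item[\rm(iv)] The edge $l_1l_2$, where $c\ge2$ and the bottom edge is in $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Only the first edge of a row can be cut, which gives (i).

For $1<j<b$, the edge $e_3(r_j)$ is a 31-edge. So $r_j$ satisfies none of
(L1)--(L3), and $r_{j-1}r_j\in F_2$. This gives (ii).

Suppose that $l_jl_{j+1}$ is left out by rule (a). Then $j=1$, because
$e_2(l_j)$ is a 21-edge for $j>1$. By (M2) the bottom edge is $e_2(l_1)$,
which is in $F_1$. This gives (iv). Suppose that it is left out by rule (b).
Then $b=1$. Also $j+1=c$, because $\rho(l_h)=e_1(l_h)$ for $h<c$ by
\eqref{eq:M}. This gives (iii).
\end{proof}

\begin{lemma}\label{lem:cut}
If $f$ has an edge of kind {\rm(i)}, then one of the following holds:
\begin{itemize}
\item the edge $l_ct_1$ is in $F$;
\item $c=1$ and the bottom edge is in $F$;
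\item no other plain edge of $f$ is missing from $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $x=l_c$ and $e=l_ct_1$. By (M2) at $t_1$, the edge $e$ is the left leg
of the cut row. Assume that $e\notin F$. Then the row is cut because $t_1$ is
anchored.

We claim that $x$ is loose. If $e$ is a 31-edge, this holds because
$e\notin F_2$. If $e$ is simply oriented, it holds because $t_1$ does not
satisfy (L3).

Suppose that $e=\rho(x)$. Since $e\notin F_3$, the vertex $x$ is not last in
its row. The edge preceding $e$ on $f$ is then the 23-edge $e_2(x)$. So $c=1$,
and $e_2(x)$ is the bottom edge. It is not a cut edge, because a row whose
first vertex is loose is not cut. This is the second alternative.

Suppose that $e\ne\rho(x)$. The edge preceding $e$ on $f$ is then simply
oriented toward $x$ with colour~3. So $c=1$, which excludes kinds (iii) and
(iv), and the bottom edge is $e_3(r_b)$. If $b\ge2$, the corner of $f$ at
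$r_b$ lies between $e_3(r_b)$ and $e_1(r_b)$. Thus $r_b$ satisfies neither
(L1) nor (L2). It does not satisfy (L3), because $x$ is loose. This excludes
kind (ii), and the third alternative holds.
\end{proof}

\subsection{Conclusion}

The face $f$ has three special edges. It is therefore enough to match all its
missing plain edges, except at most one, with distinct special edges that
belong to $F$. There is nothing to prove if at most one plain edge is missing.

Otherwise, match an edge of kind (iv) with the bottom edge. By
Lemma~\ref{lem:cut}, an edge of kind (i) can be matched with $l_ct_1$ or with
the bottom edge. In the latter case $c=1$, so there is no edge of kind (iv)
and the bottom edge is used only once. Finally, kinds (ii) and (iii) cannot
both occur, since one requires $b\ge2$ and the other $b=1$. At most one edge
remains unmatched. This proves Theorem~\ref{thm:faces}, and with it
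Theorem~\ref{thm:three}. \qed

\end{document}
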